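\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\diff}{\mathop{}\!\mathrm{d}}
\DeclareMathOperator{\re}{Re}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{lemma}[theorem]{Lemma}

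\title{Distinguishing Sets of Distal Recurrence from Sets of Recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}\textbf{ABSTRACT}\end{center}

A theorem of K\v{r}\'i\v{z} shows that recurrence of a set of integers cannot be tested on rotations. We show that it cannot be tested on any level of the Furstenberg--Zimmer tower, nor on the whole tower. For every countable ordinal $\beta$, we construct a set which is recurrent for all ergodic distal systems of height at most $\beta$, but not for some distal system of height $\beta+1$. We also construct a set which has optimal recurrence and the van der Corput property in every ergodic distal system, but which is not a set of recurrence: it fails for a set of measure almost $\frac12$ in a weakly mixing system. The same construction shows that the family of sets of distal recurrence is not Borel.

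\tableofcontents

\section{Introduction}\label{intro}

We write $\N=\{1,2,\dots\}$ and $\T=\R/\Z$. A \emph{system} $(X,\cA,\mu,T)$ is an invertible measure preserving transformation of a standard probability space, and $U$ denotes the operator $f\mapsto f\circ T$ on $L^2(\mu)$.

\begin{definition}
A set $R\subseteq\N$ is recurrent for a system if for every $A\in\cA$ with $\mu(A)>0$ there is $n\in R$ with $\mu(A\cap T^{-n}A)>0$. It is a set of recurrence if it is recurrent for every system.
\end{definition}

By the ergodic decomposition, only ergodic systems need to be considered. The classical examples are the squares, the set $\{p-1: p\text{ prime}\}$, and the set of positive differences of an infinite set. All of them are van der Corput (vdC) sets in the sense of Kamae and Mend\`es France \cite{KM}: a positive measure on $\T$ whose Fourier coefficients vanish on the set has no atom at $0$.

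Every vdC set is a set of recurrence, but Bourgain \cite{Bou} showed that the converse is false. Answering a question of Bergelson and Lesigne \cite{BL}, Mountakis \cite{Mou} showed that even strong recurrence does not imply the vdC property. Farhangi \cite{Far} recently obtained the sharp form of this separation. Thus a measure on $\T$ may obstruct the vdC property although no system obstructs recurrence.

This paper studies the complementary problem: when recurrence does fail, which systems are responsible? To state the results in their strongest form, we use the following notion.

\begin{definition}
An infinite set $R\subseteq \N$ is nice for an ergodic system if
\[
\limsup_{n\in R}\re\langle U^nf,f\rangle\geq\Big|\int f\diff\mu\Big|^2\qquad\text{for every }f\in L^2(\mu).
\]
\end{definition}

Here and below, $\limsup_{n\in R}$ is taken as $n\to\infty$ in $R$. For $f=\one_A$ this gives the optimal bound $\limsup_{n\in R}\mu(A\cap T^{-n}A)\geq\mu(A)^2$. It also says that no spectral measure of the system violates the vdC property of $R$.

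In the classical examples, the only obstacles that have to be overcome come from eigenvalues, that is, from rotations of compact abelian groups. This is not so in general. K\v{r}\'i\v{z} \cite{Kri} constructed a set which is not a set of recurrence but is a set of topological recurrence, and hence is recurrent for all rotations. Griesmer proved the following stronger statement about rotations.

\begin{theorem}[Cf. {\cite[Theorem 1.2]{Gri21}}]\label{griesmer}
There is a set of integers which is dense in the Bohr topology and is not a set of recurrence.
\end{theorem}

Rotations form only the first level of the structured part of an ergodic system. By the theorem of Furstenberg \cite{Fur} and Zimmer \cite{Zim}, every ergodic system is a weakly mixing extension of a \emph{distal} system, which is built from the trivial system by a transfinite tower of compact extensions. The least length of such a tower is the \emph{height} of the distal system, and Beleznay and Foreman \cite{BF} showed that every countable ordinal occurs. Furstenberg's proof of Szemer\'edi's theorem rests on the fact that the distal factor governs multiple recurrence along $\N$.

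Working with topological systems, Host, Kra and Maass \cite[Section 3.1]{HKM} asked for which classes recurrence implies recurrence for a larger class, and whether recurrence for a given class has a combinatorial description. They proved that topological recurrence passes from rotations to all nilsystems. Glasscock, Koutsogiannis and Richter \cite{GKR} proved the same for certain towers of skew products. For measure preserving systems, the structure theorem suggests two instances of the first problem.

\begin{question}\label{q1}
If a set is recurrent for all ergodic distal systems, must it be a set of recurrence?
\end{question}

\begin{question}\label{q2}
Is there a height $\beta$ such that recurrence for the ergodic distal systems of height at most $\beta$ implies recurrence for all ergodic distal systems?
\end{question}

We know of no earlier result on these questions beyond height one. Both have negative answers.

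\begin{theorem}\label{main1}
For every $\epsilon>0$ there is an infinite set $R\subseteq\N$ with the following properties.
\begin{enumerate}
\item There are a weakly mixing system and a set $A$ with $\mu(A)>\frac12-\epsilon$ such that $\mu(A\cap T^{-n}A)=0$ for every $n\in R$.
\item In every ergodic system without a non-trivial rigid weakly mixing factor, and in particular in every ergodic distal system,
\[
\limsup_{n\in R}\re\langle U^nf,f'\rangle\geq\re\Big(\int f\diff\mu\int\overline{f'}\diff\mu\Big)\qquad\text{for all }f,f'\in L^2(\mu).
\]
\end{enumerate}
\end{theorem}

Taking $f'=U^kf$, we see that every translate of $R$ is nice for every ergodic distal system. So these systems detect no failure of recurrence, of strong recurrence or of the vdC property, although $R$ has none of the three. Applying (2) to rotations shows that $R$ is dense in the Bohr topology, which recovers Theorem \ref{griesmer}.

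\begin{theorem}\label{main2}
For every countable ordinal $\beta$ and every $\epsilon>0$ there is an infinite set $R\subseteq\N$ with the following properties.
\begin{enumerate}
\item There are an ergodic distal system of height $\beta+1$ and a set $A$ with $\mu(A)>\frac12-\epsilon$ such that $\mu(A\cap T^{-n}A)=0$ for every $n\in R$.
\item $R$ is nice for every ergodic distal system of height at most $\beta$.
\end{enumerate}
\end{theorem}

Every compact extension in the tower therefore brings new obstructions, and there are uncountably many different notions of recurrence between recurrence for rotations and recurrence for all systems. Limit levels bring nothing new (Remark \ref{limit}), so Theorem \ref{main2} describes this hierarchy completely.

Sets of recurrence have a finitary characterization, which makes them a $G_\delta$ subset of $\{0,1\}^\N$ (see \cite[Lemma 2.1]{Gri21}). Nothing of this kind exists for distal recurrence.

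\begin{theorem}\label{main3}
The family of sets which are recurrent for all ergodic distal systems is not a Borel subset of $\{0,1\}^\N$.
\end{theorem}

These results concern measurable recurrence only, and they do not decide Katznelson's question \cite{Kat} on topological recurrence.

Our starting point is the mechanism behind the examples of K\v{r}\'i\v{z} and Griesmer, and behind the Bohr--Hamming balls of \cite{Kat,Gri21}. A phase can be protected against the perturbation of a few frequencies by tying it to the average direction of a large block of other phases. We then perturb the frequencies of those other phases as well, so that they must be tied to further blocks, and we continue along a tree. Each round forces one more compact extension, and an infinite branch rules out all distal systems.

The use of trees to produce large heights, and to prove that a family is not Borel, goes back to \cite{BF}. Rapidly decreasing independent frequencies are a standard device, and related constructions of rigidity sequences which exclude eigenvalues appear in \cite{FK,Gri19}. The argument of Lemma \ref{characters} is modelled on the fact that the group of measurable maps from $[0,1]$ to $\T$ has no non-trivial continuous characters (see \cite{Gla98}).

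Section \ref{tools} collects the tools we need. In Section \ref{deduction} we derive the three theorems from a single statement about trees, Theorem \ref{treethm}, and Section \ref{trees} is devoted to its proof.

\section{Tools from Ergodic Theory}\label{tools}

We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x\in\T$ to $0$. The spectral measure $\sigma_f$ of $f\in L^2(\mu)$ is defined by $\langle U^nf,f\rangle=\int e(n\theta)\diff\sigma_f(\theta)$. For a bounded Borel function $\Psi$ on $\T$, the operator $\Psi(U)$ is given by the functional calculus. In particular $\|\Psi(U)f\|_2=\|\Psi\|_{L^2(\sigma_f)}$.

The Fej\'er kernel $F_L$ is the probability density on $\T$ with Fourier coefficients $(1-|m|/L)_+$. As $L\to\infty$, its mass outside any neighbourhood of $0$ tends to $0$.

Factors are identified with invariant sub-$\sigma$-algebras, modulo null sets. A system is \emph{rigid} if $U^{n_j}\to\mathrm{Id}$ strongly for some $n_j\to\infty$. An ergodic system is weakly mixing if its only eigenfunctions are the constants. The trivial system has both properties.

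Let $\cB$ be a factor of an ergodic system. A \emph{$\cB$-eigenfunction} is a function $\bu\in L^2(\mu;\C^d)$, for some $d$, such that $\bu\circ T=\Phi\bu$ for a $\cB$-measurable function $\Phi$ with values in the unitary $d\times d$ matrices. A factor $\cB'\supseteq\cB$ is a \emph{compact extension} of $\cB$ if the components of the $\cB'$-measurable $\cB$-eigenfunctions span a dense subspace of $L^2(\cB')$.

An ergodic system is \emph{distal of height at most $\beta$} if there is an increasing family of factors $(\cA_\gamma)_{\gamma\leq\beta}$ such that $\cA_0$ is trivial, $\cA_\beta=\cA$, each $\cA_{\gamma+1}$ is a compact extension of $\cA_\gamma$, and $\cA_\lambda=\bigvee_{\gamma<\lambda}\cA_\gamma$ for limit ordinals $\lambda$. Every ergodic distal system has countable height, and has no non-trivial weakly mixing factor. See \cite[Chapters 9 and 10]{Gla03} for these facts and for equivalent definitions.

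\begin{lemma}\label{majority}
Let $\cY$ be a factor and $A\in\cA$. Put $q=\E(\one_A\mid\cY)$ and $A'=\{q>\frac12\}$. Then $\mu(A\triangle A')\leq2\int q(1-q)\diff\mu$. If $\mu(A\cap T^{-n}A)=0$, then $\mu(A'\cap T^{-n}A')=0$.
\end{lemma}

\begin{proof}
We have $\mu(A\triangle A')=\int\min(q,1-q)\diff\mu\leq2\int q(1-q)\diff\mu$. If $\one_A+U^n\one_A\leq1$, then $q+U^nq\leq1$, which gives the second statement.
\end{proof}

The next lemma turns limits of characters into symmetries of a factor.

\begin{lemma}\label{closure}
Let $h\in L^2(\mu)$, let $\tau=\sigma_h$, and let $\cY$ be the smallest factor for which $h$ is measurable. Let $\Gamma$ be the closure in $L^2(\tau)$ of the functions $\theta\mapsto e(n\theta)$, $n\in\Z$. It is a group under multiplication. There is a strongly continuous unitary representation $u\mapsto V_u$ of $\Gamma$ on $L^2(\cY)$ such that $U^{n_j}\to V_u$ strongly on $L^2(\cY)$ whenever $e(n_j\theta)\to u$ in $L^2(\tau)$. In particular, $V_uh=u(U)h$.
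\end{lemma}

\begin{proof}
The functions $\psi=\Xi(U^{-k}h,\dots,U^kh)$, with $k\in\N$ and $\Xi$ bounded and Lipschitz, are dense in $L^2(\cY)$. For such a function and $u\in\Gamma$, let
\[
\psi_u=\Xi\big(U^{-k}u(U)h,\dots,U^ku(U)h\big).
\]
Then $\|\psi_u-\psi_{u'}\|_2\leq C_\Xi\|u-u'\|_{L^2(\tau)}$, and $\psi_u=U^n\psi$ when $u(\theta)=e(n\theta)$. Hence, if $e(n_j\theta)\to u$, the operators $U^{n_j}$ converge strongly on $L^2(\cY)$ to an isometry $V_u$ with $V_u\psi=\psi_u$. This isometry depends only on $u$, and does so strongly continuously. Multiplication of isometries is strongly continuous, so $V_{uu'}=V_uV_{u'}$. Since $V_1=\mathrm{Id}$, each $V_u$ is unitary.
\end{proof}

A strong limit of powers of $U$ commutes with $U$ and with complex conjugation, preserves integrals and sup-norm bounds, and is multiplicative on bounded functions. We use this in the following form of a standard argument about relative eigenfunctions (cf. \cite{Fur,Zim}).

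\begin{lemma}\label{finitedim}
Let $\cY$ and $\cB$ be factors of an ergodic system, and let $P=\E(\,\cdot\mid\cY)$. Let $\mathcal V$ be a group of operators on $L^2(\cY)$, each of which is a strong limit of powers of $U$. Assume that $VP\psi=P\psi$ for all $V\in\mathcal V$ and $\psi\in L^2(\cB)$. Then, for every $\cB$-eigenfunction $\bu$, the components of $P\bu$ lie in a finite dimensional $\mathcal V$-invariant subspace of $L^2(\cY)$.
\end{lemma}

\begin{proof}
Let $\mathcal Z=\cY\vee\cB$ and $V\in\mathcal V$. For $\chi\in L^\infty(\cY)$ and $\psi\in L^\infty(\cB)$ we have
\[
\int(V\chi)\psi\diff\mu=\int(V\chi)P\psi\diff\mu=\int V(\chi P\psi)\diff\mu=\int\chi\psi\diff\mu.
\]
Applying this to products $\chi\overline{\chi'}$ and $\psi\overline{\psi'}$, we see that the formula $\widetilde V(\chi\psi)=(V\chi)\psi$ preserves inner products. It therefore defines an isometry $\widetilde V$ of $L^2(\mathcal Z)$. This isometry commutes with $U$ and with multiplication by $L^\infty(\cB)$. Moreover $P\widetilde V=VP$, because $P\widetilde V(\chi\psi)=(V\chi)P\psi=V(\chi P\psi)$.

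Suppose that $\bu\circ T=\Phi\bu$, and let $\mathcal E$ be the space of $\mathcal Z$-measurable $\bu'\in L^2(\mu;\C^d)$ with $\bu'\circ T=\Phi\bu'$. The pointwise inner product of two elements of $\mathcal E$ is $T$-invariant, hence constant. So an orthonormal family in $\mathcal E$ is orthonormal at almost every point, and $\dim\mathcal E\leq d$.

The space $\mathcal E$ contains $\E(\bu\mid\mathcal Z)$ and is preserved by every $\widetilde V$, acting on components. Thus the components of the functions $P\bu'$, $\bu'\in\mathcal E$, span a subspace with the required properties.
\end{proof}

Finally, a \emph{tree} is a non-empty set $\cT$ of finite words in the alphabet $\N$ which is closed under taking initial segments. The trees form a closed subset of $\{0,1\}^{\N^{<\N}}$. If $s\in\cT$ lies on an infinite branch, we put $\rho(s)=\infty$, which is larger than every ordinal. Otherwise we define recursively
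\[
\rho(s)=\sup\{\rho(s\ell)+1:\ell\in\N,\ s\ell\in\cT\},\qquad\sup\emptyset=0.
\]
In both cases, if $\rho(s)\geq\gamma+1$, then $\rho(s\ell)\geq\gamma$ for some $s\ell\in\cT$. The \emph{rank} $\rho(\cT)$ is the value of $\rho$ at the empty word. It is either $\infty$ or a countable ordinal, and every countable ordinal occurs. The set of trees of rank $\infty$ is not Borel. See \cite[Section 2.E and Theorem 27.1]{Kec}.

\section{A Set of Distal Recurrence that is not a Set of Recurrence}\label{deduction}

All three main theorems follow from the next result, which is proved in Section \ref{trees}.

\begin{theorem}\label{treethm}
Let $\epsilon\in(0,\frac14)$. There is a Borel map which assigns to every tree $\cT$ an infinite set $R=R(\cT)\subseteq\N$ with the following properties.
\begin{enumerate}
\item[(a)] There are an ergodic system and a set $A$ with $\mu(A)>\frac12-2\epsilon$ such that $\mu(A\cap T^{-n}A)=0$ for every $n\in R$. If $\rho(\cT)<\infty$, the system can be taken to be distal of height at most $\rho(\cT)+1$.
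\item[(b)] If $\beta\leq\rho(\cT)$ is a countable ordinal, then $R$ is nice for every ergodic distal system of height at most $\beta$.
\item[(c)] Suppose that $\cT=\N^{<\N}$. For every ergodic system and every $f\in L^2(\mu)$, there is a rigid weakly mixing factor $\cY$, possibly trivial, such that
\[
\limsup_{n\in R}\re\langle U^nf,f'\rangle\geq-\|\E(f\mid\cY)\|_2\,\|f'\|_2\qquad\text{for all }f'\in L^2(\mu).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $R=R(\N^{<\N})$. To prove (2), apply (c) to $f_0=f-\int f\diff\mu$. By hypothesis the factor $\cY$ is trivial, so $\E(f_0\mid\cY)=0$. It remains to note that
\[
\langle U^nf,f'\rangle=\langle U^nf_0,f'\rangle+\int f\diff\mu\int\overline{f'}\diff\mu.
\]

To prove (1), take the system and the set $A$ from (a). Let $a=\mu(A)$, so that $\frac12-2\epsilon<a\leq\frac12$. The function $f=\one_A-a$ satisfies $\|f\|_2^2=a(1-a)$, and $\langle U^nf,f\rangle=-a^2$ for every $n\in R$. By (c), there is a weakly mixing factor $\cY$ with $\|\E(f\mid\cY)\|_2^2\geq a^3/(1-a)$. For $q=\E(\one_A\mid\cY)$ this gives
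\[
\int q(1-q)\diff\mu=a(1-a)-\|\E(f\mid\cY)\|_2^2\leq\frac{a(1-2a)}{1-a}<4\epsilon.
\]
By Lemma \ref{majority}, the set $A'=\{q>\frac12\}\in\cY$ has measure greater than $\frac12-10\epsilon$ and satisfies $\mu(A'\cap T^{-n}A')=0$ for every $n\in R$. Since $\epsilon$ can be taken arbitrarily small, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Apply Theorem \ref{treethm}, with a sufficiently small value of $\epsilon$, to a tree of rank $\beta$. The system in (a) has height at most $\beta+1$. By (b), its height is greater than $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
By (a) and (b), the set $R(\cT)$ is recurrent for all ergodic distal systems if and only if $\rho(\cT)=\infty$. Hence the preimage of the family in question under a Borel map is not Borel.
\end{proof}

\begin{remark}\label{limit}
Let $\lambda$ be a limit ordinal, and suppose that $R$ is recurrent for all ergodic distal systems of height less than $\lambda$. Then it is recurrent for those of height $\lambda$. Indeed, if $\mu(A)>0$, then by martingale convergence the set $\{\E(\one_A\mid\cA_\gamma)>\frac12\}$ has positive measure for some $\gamma<\lambda$, and Lemma \ref{majority} applies.
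\end{remark}

The weakly mixing system produced in the proof of Theorem \ref{main1} is rigid. We do not know the answer to the following question.

\begin{question}
If a set is recurrent for all rigid ergodic systems, must it be a set of recurrence?
\end{question}

\section{A Theorem on Trees}\label{trees}

We now prove Theorem \ref{treethm}. Fix $\epsilon\in(0,\frac14)$. None of the numerical parameters chosen below depends on the tree.

\subsection{A stability lemma}

For $b\geq1$, let $r_b=10\cdot4^b/\epsilon$. By the central limit theorem, we can choose $k_b\in\N$ so that a sum of $k_b$ independent uniform points of the unit circle has modulus less than $r_b$ with probability at most $2^{-b}\epsilon$. Let $k_0=1$, and put $\eta_b=2^{-b-2}\epsilon/k_b$ for $b\geq0$.

Take disjoint sets $I_0=\{o\},I_1,I_2,\dots$ with $|I_b|=k_b$. We call them \emph{blocks} and their elements \emph{nodes}. Let $K_J=I_0\cup\dots\cup I_J$ and $I=\bigcup_JK_J$. Assign to each $b\geq1$ a \emph{parent} $p(b)\in K_{b-1}$ and a \emph{label} $\ell(b)\in\N$, in such a way that every pair in $I\times\N$ equals $(p(b),\ell(b))$ for infinitely many $b$.

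Each node $t$ carries a word $w(t)$. The word $w(o)$ is empty, and for $t\in I_b$ the word $w(t)$ is $w(p(b))$ followed by $\ell(b)$. Given a tree $\cT$, a node $t$ is \emph{active} if $w(t)\in\cT$. An index $b\geq1$, or its block, is active if the nodes of $I_b$ are. The parent of an active block is active.

Let $G_J=\T^{K_J}$, and let $G=\bigcup_JG_J$ be the group of finitely supported elements of $\T^I$. For $m\in\Z^I$ and finitely supported $g$, write $m\cdot g=\sum_tm_tg_t$. For $b\geq1$, define the following set of integer vectors, where $\one_t$ is the indicator of $\{t\}$:
\[
B_b=\{v_b\}\cup\{\one_c:c\in I_b\},\qquad v_b=\one_{I_b}-\one_{p(b)}.
\]

Let $O_J\subseteq G_J$ be the set of all elements
\begin{equation}\label{form}
g=\tfrac12\one_o+\sum_{b=1}^J\sum_{v\in\Lambda_b}a_vv+y,
\end{equation}
subject to the following conditions:
\begin{itemize}
\item $\Lambda_b\subseteq B_b$ and $|\Lambda_b|\leq b$, with $\Lambda_b=\emptyset$ if $b$ is not active;
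\item $a_v\in\T$ is arbitrary;
\item $y\in G_J$ satisfies $\|y_t\|<\eta_b$ for $t\in I_b$ and $0\leq b\leq J$.
\end{itemize}

We next define an action of $G$ on $\T^I$ which preserves the Haar measure $\mu$. For active $b$ and $z\in\T^I$, let $\varphi_b(z)\in\T$ be the argument of $\sum_{c\in I_b}e(z_c)$ divided by $2\pi$, with $\varphi_b(z)=0$ if this sum vanishes. For the other $b\geq1$, let $\varphi_b=0$.

The map $H_b(z)=z-\varphi_b(z)\one_{p(b)}$ is a Borel bijection which preserves $\mu$. Let $\Theta_J=H_J\circ\dots\circ H_1$. The maps $H_1,\dots,H_{b-1}$ do not change the coordinates in $I_b$, so
\[
\Theta_J(z)=z-\sum_{b=1}^J\varphi_b(z)\one_{p(b)}.
\]
For $g\in G_J$, define $S_g(z)=\Theta_J^{-1}(\Theta_J(z)+g)$. This does not depend on $J$, since $H_{J+1}$ commutes with the translations by $G_J$. So $g\mapsto S_g$ is a measure preserving action of $G$, and its restriction to each $G_J$ is continuous in the weak topology. If $g\in G_J$ and $z'=S_g(z)$, then $z'$ and $z$ agree outside $K_J$, and
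\begin{equation}\label{action}
z'_t-z_t=g_t+\sum_{\substack{1\leq b\leq J\\p(b)=t}}\big(\varphi_b(z')-\varphi_b(z)\big)\qquad\text{for all }t\in I.
\end{equation}

\begin{lemma}\label{stability}
Let $A$ be the set of $z\in\T^I$ such that $\|z_o\|<\frac14-\frac\epsilon2$ and $|\sum_{c\in I_b}e(z_c)|\geq r_b$ for all $b\geq1$. Then $\mu(A)>\frac12-2\epsilon$, and $A\cap S_g^{-1}A=\emptyset$ for every $J$ and every $g\in O_J$.
\end{lemma}

\begin{proof}
By the choice of the $k_b$, we have $\mu(A)\geq(\frac12-\epsilon)(1-\epsilon)>\frac12-2\epsilon$.

Let $z\in A$, let $g$ be as in \eqref{form}, and let $z'=S_g(z)$. Write $\sum_{v\in\Lambda_b}a_vv=a_bv_b+x_b$, where $x_b$ is supported on at most $b$ nodes of $I_b$. If $b$ is not active, we take $a_b=0$ and $x_b=0$. For $1\leq b\leq J$ and $t\in K_J$, define
\[
d_b=\varphi_b(z')-\varphi_b(z)-a_b,\qquad\xi_t=y_t+\sum_{\substack{1\leq b\leq J\\p(b)=t}}d_b.
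\]
With $\Delta=\sum_{b=1}^J\|d_b\|$, we have $\sum_{t\in K_J}\|\xi_t\|\leq\frac\epsilon2+\Delta$. In this notation, \eqref{action} becomes
\[
z'_o-z_o=\tfrac12+\xi_o,\qquad z'_c-z_c=a_b+(x_b)_c+\xi_c\quad(c\in I_b,\ 1\leq b\leq J).
\]

If $b$ is not active, then $d_b=0$. If $b$ is active, let $\zeta=\sum_{c\in I_b}e(z_c)$ and $\zeta'=\sum_{c\in I_b}e(z'_c-a_b)$. Then $|\zeta|\geq r_b$ and $|\zeta'-\zeta|\leq2b+2\pi(\frac\epsilon2+\Delta)$. We claim that $\|d_b\|\leq|\zeta'-\zeta|/|\zeta|$. This is trivial if the right hand side is at least $1$. Otherwise $\zeta'\neq0$, and $2\pi\|d_b\|$ is the angle between $\zeta$ and $\zeta'$, which is at most $\arcsin(|\zeta'-\zeta|/|\zeta|)$. The claim follows.

Summing over $b$, we obtain
\[
\Delta\leq\sum_{b\geq1}\frac{2b+2\pi(\frac\epsilon2+\Delta)}{r_b}
=\frac\epsilon{10}\Big(\frac89+\frac{2\pi}3\Big(\frac\epsilon2+\Delta\Big)\Big)\leq\frac\epsilon8+\frac\Delta2.
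\]
Thus $\Delta\leq\frac\epsilon4$ and $\|\xi_o\|<\epsilon$. Consequently $\|z'_o\|\geq\frac12-\|z_o\|-\|\xi_o\|>\frac14-\frac\epsilon2$, so $z'\notin A$.
\end{proof}

\subsection{Some measures on the integers}

Choose integers $L_0<L_1<\dots$ such that $L_i\eta_i\geq1$ and
\[
\sum_{b=0}^ik_b\int_{\|x\|\geq\eta_b}F_{L_i}(x)\diff x\leq2^{-i}\qquad\text{for all }i\geq0.
\]
For $t\in I_b$, put $L_{i,t}=L_{\max(i,b)}$.

A \emph{scheme of level $J$} consists of an integer $i$ with $1\leq i\leq J$, together with sets $\Lambda_b\subseteq B_b$ with $|\Lambda_b|\leq b$, for $i\leq b\leq J$. We put $\Lambda_b=\emptyset$ for $b<i$. There are finitely many schemes of each level.

Given a scheme, choose $g$ at random according to the formula \eqref{form}, with all $a_v$ and $y_t$ independent, each $a_v$ uniform on $\T$, and each $y_t$ of density $F_{L_{i,t}}$. For $m\in\Z^{K_J}$, the expectation of $e(m\cdot g)$ is
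\begin{equation}\label{coeff}
\kappa(m)=
\begin{cases}
(-1)^{m_o}\displaystyle\prod_{t\in K_J}\big(1-|m_t|/L_{i,t}\big)_+,&\text{if }m\cdot v=0\text{ for all }v\in\bigcup_b\Lambda_b,\\[4pt]
0,&\text{otherwise.}
\end{cases}
\end{equation}
So the law of $g$ has as its density the non-negative trigonometric polynomial $W(g)=\sum_m\kappa(m)e(-m\cdot g)$.

Let $O\subseteq G_J$ be the open set of all elements \eqref{form} with these particular sets $\Lambda_b$, and with $\|y_t\|<\eta_b$ for $t\in I_b$. By the choice of the $L_i$,
\[
\int_{G_J\setminus O}W\leq2^{-i}+\sum_{b>i}2^{-b}=2^{1-i}.
\]
If $\Lambda_b=\emptyset$ for all inactive $b$, then $O\subseteq O_J$.

On the group of automorphisms of $(\T^I,\mu)$ we use the complete metric
\[
D(S,S')=\sum_{l\geq1}2^{-l}\big(\mu(SC_l\triangle S'C_l)+\mu(S^{-1}C_l\triangle S'^{-1}C_l)\big),
\]
where $(C_l)$ is dense in the measure algebra. It induces the weak topology, for which composition is continuous (see \cite[Section 17.F]{Kec}). If $S$ and $S'$ commute, then $D(SS',S)=D(S',\mathrm{id})$.

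We now choose frequencies $\alpha_t\in(0,1)$ and integers $N_0<N_1<\dots$ recursively, and we write $\alpha^J=(\alpha_t)_{t\in K_J}\in G_J$. Let $\alpha_o$ be irrational and let $N_0=1$. At stage $J\geq1$, first choose $\alpha_t$ for $t\in I_J$ so that:
\begin{itemize}
\item[(A1)] $1$ and the numbers $\alpha_t$, $t\in K_J$, are rationally independent;
\item[(A2)] $\alpha_t\leq2^{-J}/(k_JL_JN_{J-1})$ for $t\in I_J$;
\item[(A3)] $D(S_{\alpha^J-\alpha^{J-1}},\mathrm{id})\leq2^{-J}$ for every tree $\cT$.
\end{itemize}
Condition (A3) holds as soon as the new frequencies are small enough, because the action of $G_J$ depends only on which of the first $J$ blocks are active.

Then choose $N_J$. For each scheme of level $J$, define $\nu(n)=W(n\alpha^J)/N_J$ for $1\leq n\leq N_J$, let $\nu(n)=0$ otherwise, and let $\widehat\nu(\theta)=\sum_n\nu(n)e(n\theta)$. We take $N_J$ so large that the following hold for every such scheme:
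\begin{itemize}
\item[(N1)] $\nu(n)\leq1/J$ for all $n$;
\item[(N2)] $|\widehat\nu(m\cdot\alpha^J)-\kappa(m)|\leq1/J$ for all $m\in\Z^{K_J}$ with $\max_t|m_t|\leq L_J$;
\item[(N3)] $|\widehat\nu(\theta)|\leq1/J$ if $\|\theta-m\cdot\alpha^J\|\geq1/J$ for every $m$ with $\kappa(m)\neq0$;
\item[(N4)] the $\nu$-mass of $\{n:n\alpha^J\notin O\}$ is at most $2^{1-i}+1/J$;
\item[(N5)] $\{n\alpha^J:J\leq n\leq N_J\}$ is $(J|K_J|L_J)^{-1}$-dense in $G_J$ for the maximum norm.
\end{itemize}
Here (N1) holds because $W$ is bounded, and (N3) follows by summing finitely many geometric series. The other three conditions follow from the equidistribution of $(n\alpha^J)$ in $G_J$; for (N4) we use that $G_J\setminus O$ is closed. By (N2) with $m=0$, the total mass of $\nu$ is within $1/J$ of $1$.

We can now define
\begin{equation}\label{defR}
R=R(\cT)=\{n\in\N:n\alpha^J\in O_J\text{ for all sufficiently large }J\}.
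\end{equation}
Each $O_J$ depends only on which of finitely many words belong to $\cT$, so the map $\cT\mapsto R(\cT)$ is Borel. If $n\leq N_J$ and $t\in I_b$ with $b>J$, then $n\alpha_t<1/L_b\leq\eta_b$ by (A2). Therefore
\begin{equation}\label{inR}
1\leq n\leq N_J\ \text{ and }\ n\alpha^J\in O_J\quad\Longrightarrow\quad n\in R.
\end{equation}

The limits of the functions $\widehat\nu$ live on a thin subset of $\T$, which we now describe. For $i\geq1$, let
\[
\cM_i=\{m\in\Z^I:|m_t|<L_{i,t}\text{ for all }t\in I\},\qquad\cM=\bigcup_i\cM_i.
\]
The sets $\cM_i$ increase with $i$ and are compact in the product topology. By (A2), the series $\vartheta(m)=\sum_tm_t\alpha_t$ converges uniformly on each $\cM_i$, so it defines a continuous map $\cM_i\to\T$. Moreover,
\begin{equation}\label{tail}
\|n\vartheta(m)-n\,m\cdot\alpha^J\|\leq2^{-J}\qquad\text{for }m\in\cM_i,\ J\geq i,\ 1\leq n\leq N_J.
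\end{equation}

Given $g\in G$ and $J$ large, use (N5) to choose $n_J(g)\in[J,N_J]$ such that $n_J(g)\alpha^J$ is within $(J|K_J|L_J)^{-1}$ of $g$. By \eqref{tail},
\begin{equation}\label{kronecker}
n_J(g)\vartheta(m)\longrightarrow m\cdot g\quad\text{in }\T,\qquad\text{for every }m\in\cM.
\end{equation}
In particular, $\vartheta$ is injective on $\cM$. Let $E=\vartheta(\cM)$, and write $\theta\mapsto m(\theta)$ for the inverse map on $E$. It is continuous on each of the compact sets $\vartheta(\cM_i)$, hence Borel.

\begin{lemma}\label{multiplier}
Fix $i\geq1$ and sets $\Lambda_b\subseteq B_b$ with $|\Lambda_b|\leq b$, for all $b\geq i$. For $J\geq i$, let $\nu_J$ be the measure of the corresponding scheme of level $J$. Then $\widehat\nu_J$ converges at every point of $\T$ to a function $\Psi:\T\to[-1,1]$. This function vanishes outside $E$. For $\theta\in E$, we have $\Psi(\theta)\geq0$ if $m_o(\theta)=0$, and $\Psi(\theta)=0$ if $m(\theta)\cdot v\neq0$ for some $v\in\bigcup_b\Lambda_b$.
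\end{lemma}

\begin{proof}
Let $\kappa_J$ be given by \eqref{coeff}. If $\kappa_J(m)\neq0$, then $m$, extended by zeros, belongs to $\cM_i$, and so $m\cdot\alpha^J\in\vartheta(\cM_i)$. Since this set is compact, (N3) shows that $\widehat\nu_J(\theta)\to0$ for $\theta\notin\vartheta(\cM_i)$.

If $\theta=\vartheta(m)$ with $m\in\cM_i$, then \eqref{tail} and (N2) give $\widehat\nu_J(\theta)-\kappa_J(m|_{K_J})\to0$. By \eqref{coeff}, the numbers $(-1)^{m_o}\kappa_J(m|_{K_J})$ lie in $[0,1]$ and are non-increasing in $J$. They are eventually $0$ if $m\cdot v\neq0$ for some $v\in\bigcup_b\Lambda_b$. The lemma follows.
\end{proof}

The sets $\Lambda_b$ may be chosen after the system and the function are given. This lets us remove every part of a spectral measure that can be detected by a few vectors from each block.

\begin{proposition}\label{spectral}
The set $R$ is infinite. Moreover, for every system and every $f\in L^2(\mu)$, there is a Borel set $E_f\subseteq E$ with the following properties, where $\tau$ is the restriction of $\sigma_f$ to $E_f$.
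\begin{enumerate}
\item As $b\to\infty$ through the active indices, $\max_{v\in B_b}\tau(\{\theta:m(\theta)\cdot v\neq0\})\to0$.
\item For every $f'\in L^2(\mu)$ and $\delta>0$, there is a Borel function $\Psi:\T\to[-1,1]$ which vanishes outside $E_f$, is non-negative where $m_o(\theta)=0$, and satisfies
\[
\limsup_{n\in R}\re\langle U^nf,f'\rangle\geq\re\langle\Psi(U)f,f'\rangle-\delta.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Call a family $s=(s_b)$ a \emph{selector} if it is indexed by the active $b$ and $s_b\in B_b$ for each of them. For a selector $s$, let
\[
C(s)=\{\theta\in E:m(\theta)\cdot s_b\neq0\text{ for infinitely many active }b\}.
\]
Choose selectors $s^1,s^2,\dots$ for which $\sigma_f(\bigcup_lC(s^l))$ is as large as possible. The supremum is attained because a countable union of countable families is countable. Put $E_f=E\setminus\bigcup_lC(s^l)$.

By maximality, $\tau(C(s))=0$ for every selector $s$. Dominated convergence then gives $\tau(\{m(\theta)\cdot s_b\neq0\})\to0$. Applying this to a selector which attains the maximum in each active block proves (1).

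Now fix $i\geq2$. For $b\geq i$, let $\Lambda_b=\{s^1_b,\dots,s^b_b\}$ if $b$ is active, and $\Lambda_b=\emptyset$ otherwise. Let $\nu_J$ and $\Psi$ be as in Lemma \ref{multiplier}. If $\theta\in C(s^l)$, then $m(\theta)\cdot s^l_b\neq0$ for some active $b\geq\max(i,l)$, so $\Psi(\theta)=0$. Thus $\Psi$ vanishes outside $E_f$. By the spectral theorem and dominated convergence,
\[
\sum_n\nu_J(n)\langle U^nf,f'\rangle\longrightarrow\langle\Psi(U)f,f'\rangle.
\]

The total mass of $\nu_J$ tends to $1$, and the mass of each finite set tends to $0$ by (N1). By (N4) and \eqref{inR}, the mass outside $R$ is at most $2^{1-i}+1/J$. It follows that $R$ is infinite and that
\[
\re\langle\Psi(U)f,f'\rangle\leq\limsup_{n\in R}\re\langle U^nf,f'\rangle+2^{2-i}\|f\|_2\|f'\|_2.
\]
Taking $i$ large proves (2).
\end{proof}

\subsection{An action on a factor}\label{factor}

Fix an ergodic system and $f\in L^2(\mu)$, and let $E_f$ and $\tau$ be as in Proposition \ref{spectral}. Put $h=\one_{E_f}(U)f$, so that $\sigma_h=\tau$. Let $\cY$ be the smallest factor for which $h$ is measurable, and let $P=\E(\,\cdot\mid\cY)$.

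For $g\in G$, let $u_g(\theta)=e(m(\theta)\cdot g)$. By \eqref{kronecker}, this function belongs to the group $\Gamma$ of Lemma \ref{closure}. Writing $V_g$ for $V_{u_g}$, we obtain a unitary representation of $G$ on $L^2(\cY)$ by strong limits of powers of $U$. Its restriction to each $G_J$ is strongly continuous, by dominated convergence.

We record two further properties. Since $u_{\alpha^J}(\theta)\to e(\theta)$ on $E$, we have
\begin{equation}\label{toU}
V_{\alpha^J}\longrightarrow U\qquad\text{strongly on }L^2(\cY).
\end{equation}
Next, $\|u_{av}-1\|_{L^2(\tau)}^2\leq4\tau(\{m(\theta)\cdot v\neq0\})$ for $a\in\T$ and $v\in B_b$. So Proposition \ref{spectral}(1) shows that, for any choice of $a_b\in\T$ and $s_b\in B_b$,
\begin{equation}\label{toId}
V_{a_bs_b}\longrightarrow\mathrm{Id}\qquad\text{strongly, as }b\to\infty\text{ through the active indices.}
\end{equation}

For $Q\subseteq I$, let $G(Q)$ be the group of elements of $G$ supported in $Q$.

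\begin{lemma}\label{characters}
Let $\mathcal N\subseteq L^2(\cY)$ be a finite dimensional subspace which is invariant under $V_g$ for all $g\in G(Q)$. Suppose that $t\in Q$ is the parent of infinitely many active blocks contained in $Q$. Then $V_{a\one_t}$ is the identity on $\mathcal N$ for every $a\in\T$.
\end{lemma}

\begin{proof}
The space $\mathcal N$ is spanned by joint eigenvectors of these commuting unitary operators. Let $\chi\neq0$ be such a vector. By continuity on each coordinate circle, there is $q\in\Z^Q$ with $V_g\chi=e(q\cdot g)\chi$ for all $g\in G(Q)$.

Consider the infinitely many active $b$ with $p(b)=t$ and $I_b\subseteq Q$. For these $b$, all vectors in $B_b$ are supported in $Q$. If $q\cdot s_b\neq0$ for some $s_b\in B_b$, then there is $a_b\in\T$ with $V_{a_bs_b}\chi=-\chi$. By \eqref{toId}, this happens for only finitely many $b$.

So there is such a $b$ for which $q\cdot v=0$ for all $v\in B_b$. This means that $q_c=0$ for every $c\in I_b$ and that $q_t=\sum_{c\in I_b}q_c$. Hence $q_t=0$.
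\end{proof}

\begin{lemma}\label{wm}
If $\cT=\N^{<\N}$, then the factor $\cY$ is rigid and weakly mixing.
\end{lemma}

\begin{proof}
By \eqref{kronecker} and Lemma \ref{closure}, $U^{n_J(0)}\to\mathrm{Id}$ on $L^2(\cY)$, and $n_J(0)\geq J$. So $\cY$ is rigid.

Let $\chi\in L^2(\cY)$ be an eigenfunction of $U$. The line that it spans is invariant under all limits of powers of $U$. Every block is active, so Lemma \ref{characters} with $Q=I$ gives $V_g\chi=\chi$ for all $g\in G$. By \eqref{toU}, $U\chi=\chi$, and $\chi$ is constant by ergodicity.
\end{proof}

\begin{lemma}\label{height}
If the system is distal of height at most $\beta$ and $\beta\leq\rho(\cT)$, then $m_o(\theta)=0$ for $\tau$-almost every $\theta$.
\end{lemma}

\begin{proof}
Let $(\cA_\gamma)_{\gamma\leq\beta}$ be a tower as in Section \ref{tools}. Let $Q_\gamma$ be the set of active nodes $t$ with $\rho(w(t))\geq\gamma$. These sets decrease with $\gamma$. We prove by induction on $\gamma\leq\beta$ that
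\begin{equation}\label{claim}
V_gP\psi=P\psi\qquad\text{for all }g\in G(Q_\gamma)\text{ and }\psi\in L^2(\cA_\gamma).
\end{equation}
For $\gamma=0$, the function $\psi$ is constant. For a limit ordinal $\gamma$, we use that $\bigcup_{\gamma'<\gamma}L^2(\cA_{\gamma'})$ is dense in $L^2(\cA_\gamma)$.

Assume that \eqref{claim} holds for some $\gamma<\beta$, and let $\bu$ be an $\cA_\gamma$-eigenfunction. By Lemma \ref{finitedim}, the components of $P\bu$ lie in a finite dimensional subspace $\mathcal N$ which is invariant under $V_g$ for all $g\in G(Q_\gamma)$.

Let $t\in Q_{\gamma+1}$. There is $\ell\in\N$ such that the word $w(t)\ell$ belongs to $\cT$ and has rank at least $\gamma$. There are infinitely many blocks with parent $t$ and label $\ell$, and all of them are active and contained in $Q_\gamma$. By Lemma \ref{characters}, $V_{a\one_t}$ is the identity on $\mathcal N$ for every $a$.

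Thus $G(Q_{\gamma+1})$ fixes the components of $P\bu$. Since the components of the $\cA_{\gamma+1}$-measurable $\cA_\gamma$-eigenfunctions span a dense subspace of $L^2(\cA_{\gamma+1})$, we obtain \eqref{claim} for $\gamma+1$.

Finally, $o\in Q_\beta$ and $h=Ph\in L^2(\cA_\beta)$. Hence $V_{a\one_o}h=h$ for all $a\in\T$, which means that $e(a\,m_o(\theta))=1$ for $\tau$-almost every $\theta$. Taking $a$ irrational completes the proof.
\end{proof}

\subsection{The proof of Theorem \ref{treethm}}

\begin{proof}
Define $R(\cT)$ by \eqref{defR}. We have seen that this set is infinite and that it depends on $\cT$ in a Borel way.

\smallskip
\noindent\emph{Proof of (a).} By (A3), the automorphisms $S_{\alpha^J}$ of $(\T^I,\mu)$ form a Cauchy sequence. Let $T$ be their limit. Then $S_{n\alpha^J}\to T^n$ for every $n\in\Z$. If $A$ is the set from Lemma \ref{stability} and $n\in R$, then
\begin{equation}\label{noreturn}
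\mu(A\cap T^{-n}A)=\lim_{J\to\infty}\mu(A\cap S_{n\alpha^J}^{-1}A)=0.
\end{equation}
These countably many identities hold for almost every ergodic component $\mu'$ of $\mu$, and the components with $\mu'(A)\geq\mu(A)$ form a set of positive measure. This proves the first statement.

Suppose now that $\beta=\rho(\cT)<\infty$. Put $\rho(t)=\rho(w(t))$ for active nodes $t$, and $\rho(t)=0$ for the others. Let $\cA_\gamma$ be the $\sigma$-algebra generated by the coordinates $z_t$ with $\rho(t)<\gamma$. Then $\cA_0$ is trivial, $\cA_{\beta+1}$ is the Borel $\sigma$-algebra, and $\cA_\lambda=\bigvee_{\gamma<\lambda}\cA_\gamma$ for limit ordinals $\lambda$.

The nodes of an active block have smaller rank than its parent, and $\varphi_b=0$ for the other blocks. So \eqref{action}, together with downward induction on the index of the block containing $t$, shows that $z_t\circ S_g-z_t$ is $\cA_{\rho(t)}$-measurable for every $g\in G$. Taking $g=\pm\alpha^J$ and passing to the limit, we find that each of the functions $z_t\circ T-z_t$ and $z_t\circ T^{-1}-z_t$ agrees $\mu$-almost everywhere with an $\cA_{\rho(t)}$-measurable function.

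Choose the ergodic component $\mu'$ so that these countably many identities also hold $\mu'$-almost everywhere. Then each $\cA_\gamma$ is a factor of $(\T^I,\mu',T)$. Every character of $\T^I$ which involves only coordinates of rank at most $\gamma$ is an $\cA_\gamma$-eigenfunction, and these characters span a dense subspace of $L^2(\cA_{\gamma+1},\mu')$. Hence $\cA_{\gamma+1}$ is a compact extension of $\cA_\gamma$, and the system is distal of height at most $\beta+1$.

\smallskip
\noindent\emph{Proof of (b).} Consider an ergodic distal system of height at most $\beta\leq\rho(\cT)$, and let $f\in L^2(\mu)$. By Lemma \ref{height}, every function $\Psi$ provided by Proposition \ref{spectral}(2) is non-negative $\tau$-almost everywhere. Therefore $\langle\Psi(U)f,f\rangle=\int\Psi\diff\tau\geq0$. Letting $\delta\to0$, we obtain
\[
\limsup_{n\in R}\re\langle U^nf,f\rangle\geq0.
\]
Applying this to $f-\int f\diff\mu$ in place of $f$ shows that $R$ is nice for the system.

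\smallskip
\noindent\emph{Proof of (c).} Let $h$, $\cY$ and $P$ be as in Section \ref{factor}. By Lemma \ref{wm}, the factor $\cY$ is rigid and weakly mixing. Since $\|h\|_2^2=\langle f,h\rangle=\langle Pf,h\rangle$, we have $\|h\|_2\leq\|Pf\|_2$. Every function $\Psi$ provided by Proposition \ref{spectral}(2) is bounded by $1$ and vanishes outside $E_f$, so
\[
|\langle\Psi(U)f,f'\rangle|\leq\|h\|_2\|f'\|_2\leq\|Pf\|_2\|f'\|_2.
\]
Letting $\delta\to0$ gives (c).
\end{proof}

\end{document}
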